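# A short proof of Fontbona's theorem on the stochastic vortex method for the forced 3D Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontbona (2010) represented mild $L^p$ solutions of the forced three-dimensional vorticity equation by a nonlinear diffusion with random space–time birth. He proved that this diffusion is well posed, and that a system of $n$ mollified vortices converges to it pathwise at the rate $(\ln n)^{-1/9}$. We give a short, self-contained proof of both results under the same hypotheses. The analysis reduces to one stability estimate. Applied to a solution and its translates, it gives the regularity. Applied to the mollified and unmollified solutions, it gives the rate. The proof also yields the rate $(\ln n)^{-1/3}$, and extends to every interval on which the $L^p$ solution exists.

## 1. The theorem

Fix $\nu,T>0$ and $p\in(\frac32,3)$. Let $\mathcal X^a$ be the space of measurable scalar or vector functions on $[0,T]\times\mathbb R^3$ with $\|v\|_{\mathcal X^a}=\sup_t\|v(t)\|_a<\infty$. The data are divergence-free fields $w_0\in L^1\cap L^p$ (the initial vorticity) and $g\in\mathcal X^1\cap\mathcal X^p$ (the curl of the force). Put
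$$A=\|w_0\|_p+T\|g\|_{\mathcal X^p},\qquad \bar h=\|w_0\|_1+\int_0^T\|g(s)\|_1\,ds>0 .$$

### The vortex equation

Let $S_t=e^{\nu t\Delta}$ and $K(x)=-x/(4\pi|x|^3)$, and let $\mathbf Kv=\int K(\cdot-y)\times v(y)\,dy$ be the Biot–Savart operator.

Fix a mollifier $\varphi$ with $\int\varphi=1$ and $\int(1+|x|)|\varphi|<\infty$. Set $\varphi_\varepsilon=\varepsilon^{-3}\varphi(\cdot/\varepsilon)$ and $K_\varepsilon=K*\varphi_\varepsilon$, with the convention $\varphi_0*v=v$. We assume that $K*\varphi$ and its first two derivatives are bounded. This is used tacitly in [F10, §5], where the particle coefficients are bounded and Lipschitz. It holds for every Schwartz $\varphi$.

Define
$$f(t)=S_tw_0+\int_0^tS_{t-s}g(s)\,ds,\qquad Q(v,w)(t)=\int_0^t\operatorname{curl}S_{t-s}(\mathbf Kv\times w)(s)\,ds,$$
and $Q_\varepsilon(v,w)=Q(\varphi_\varepsilon*v,w)$. The mild vortex equation ($\varepsilon=0$) and its mollified versions ($\varepsilon>0$) are
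$$w^\varepsilon=f+Q_\varepsilon(w^\varepsilon,w^\varepsilon).\tag{V$_\varepsilon$}$$
We write $u^\varepsilon=\mathbf K(\varphi_\varepsilon*w^\varepsilon)$ and $w=w^0$.

### The nonlinear process

Let
$$P_0=\bar h^{-1}\big(\delta_0(dt)\,|w_0|\,dx+|g|\,dt\,dx\big).$$
Let $h$ be the density of $\delta_0(dt)\,w_0\,dx+g\,dt\,dx$ with respect to $P_0$, so that $|h|\le\bar h$.

An *input* is a triple $(\tau,X_0,B)$, where $B$ is an $(\mathcal F_t)$-Brownian motion in $\mathbb R^3$ and $(\tau,X_0)$ is $\mathcal F_0$-measurable with law $P_0$. Write $H=h(\tau,X_0)$. For a velocity field $u$, consider continuous adapted solutions of
$$\begin{aligned}X_t&=X_0+\sqrt{2\nu}\,(B_t-B_{t\wedge\tau})+\int_0^t1_{s\ge\tau}\,u(s,X_s)\,ds,\\ \Phi_t&=I+\int_0^t1_{s\ge\tau}\,\nabla u(s,X_s)\,\Phi_s\,ds.\end{aligned}\tag{L$_u$}$$
Let $\rho_t$ be the law of $X_t$, and define
$$\langle\hat\rho_t,\psi\rangle=\mathbb E[1_{\tau\le t}\,\psi(X_t)],\qquad \langle\tilde\rho_t,\psi\rangle=\mathbb E[1_{\tau\le t}\,\psi(X_t)\cdot\Phi_tH]$$
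for scalar and vector $\psi$ respectively. Measures are identified with their jointly measurable densities.

Call $(\tau,X,\Phi)$ *admissible* if $\Phi$ is bounded, $\rho\in\mathcal X^{p_1}$ for some $p_1>\frac32$, and $\operatorname{div}\tilde\rho_t=0$ for a.e. $t$. This is Fontbona's class $\mathcal P^T_{b,3/2}$. In it, $|\tilde\rho|\le C\hat\rho\le C\rho$.

A *nonlinear process* is an admissible solution of (L$_u$) with $u=\mathbf K\tilde\rho$. Since $X_t$ has a density, the choice of versions of $u$ and $\nabla u$ does not matter.

The *nonlinear martingale problem* asks for an admissible law of $(\tau,X,\Phi)$ with the same properties, except that the equation for $X$ is replaced as follows: $X$ is constant on $[0,\tau]$, and
$$\phi(t,X_t)-\int_0^t\big[\partial_s\phi+1_{s\ge\tau}(\nu\Delta\phi+u\cdot\nabla\phi)\big](s,X_s)\,ds$$
is a martingale for all $\phi\in C^{1,2}_b$, in the filtration $\sigma(\tau,(X_s,\Phi_s)_{s\le t})$.

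**Theorem A** (contains [F10, Theorem 4.2]).

1. *Let $T>0$ be arbitrary. The solutions of the martingale problem are exactly the laws of nonlinear processes. A nonlinear process exists if and only if* (V$_0$) *has a solution $w\in\mathcal X^p$. In that case $w$ is unique and $\tilde\rho=w\in\mathcal X^1\cap\mathcal X^p$. The process is a strong solution, unique pathwise and in law.*
2. *There is $\Gamma_0=\Gamma_0(p,\nu,\|\varphi\|_1)>0$ such that, if*
$$T^{1-3/(2p)}A<\Gamma_0,\tag{1}$$
*then each* (V$_\varepsilon$), *$\varepsilon\ge0$, has a solution with $\|w^\varepsilon\|_{\mathcal X^p}\le2A$. In particular, the nonlinear process exists.*

### The particle system

Let $\chi_R$ be a 1-Lipschitz map on $3\times3$ matrices, bounded by $R$ and equal to the identity on the ball of radius $R$. Take independent inputs $(\tau^i,X^i_0,B^i)$. The particles solve
$$\begin{aligned}X^{i,n}_t&=X^i_0+\sqrt{2\nu}\,(B^i_t-B^i_{t\wedge\tau^i})+\int_0^t1_{s\ge\tau^i}\,u^{i,n}(s,X^{i,n}_s)\,ds,\\ \Phi^{i,n}_t&=I+\int_0^t1_{s\ge\tau^i}\,\nabla u^{i,n}(s,X^{i,n}_s)\,\chi_R(\Phi^{i,n}_s)\,ds,\\ u^{i,n}(s,x)&=\frac1n\sum_{j\ne i}1_{s\ge\tau^j}\,K_\varepsilon(x-X^{j,n}_s)\times\chi_R(\Phi^{j,n}_s)H^j .\end{aligned}$$
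Let $(X^i,\Phi^i)$ be the nonlinear process driven by the $i$-th input. Let $(X^\varepsilon,\Phi^\varepsilon)$ denote the solution of (L$_{u^\varepsilon}$).

**Theorem B** (contains [F10, Theorem 5.3]). *Assume* (1). *Then $R_0=\sup_{\varepsilon\ge0}\|\Phi^\varepsilon\|_{L^\infty}$ is finite. For $R\ge R_0$, $\varepsilon>0$ and $i\le n$,*
$$\mathbb E\sup_{t\le T}\big(|X^{i,n}_t-X^i_t|+|\Phi^{i,n}_t-\Phi^i_t|\big)\le C\varepsilon+\frac{\exp(C\varepsilon^{-3})}{\sqrt n}.\tag{2}$$
*The constant $C$ depends only on $p,\nu,T,\varphi,R,A$ and $\bar h$.*

Fontbona takes $\varepsilon=(c\ln n)^{-1/9}$, $n\ge2$, with $c$ small. For every $c>0$ and $\alpha\in(0,\frac12)$ we have $\exp(C(c\ln n)^{1/3})\le C_{c,\alpha}\,n^\alpha(\ln n)^{-1/9}$. So (2) gives his bound
$$C'\Big[\frac1{n^{1/2-\alpha}(\ln n)^{1/9}}+\frac1{(\ln n)^{1/9}}\Big].$$
The choice $\varepsilon=(c\ln n)^{-1/3}$ with $c<1/(2C)$ gives $O((\ln n)^{-1/3})$.

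## 2. Previous work and what is new

Esposito and Pulvirenti [EP] began the study of mean-field stochastic vortex approximations in three dimensions. For $g=0$, Fontbona [F06] constructed the nonlinear process and proved propagation of chaos, and Philipowski (see [P]) approximated the vorticity by a simpler particle system. Random births were introduced in two dimensions by Fontbona and Méléard [FM].

Later work treats kernels without vortex stretching [LQ], the planar case [HRZ], a different three-dimensional vortex dynamics [QSZ], or the Navier–Stokes-$\alpha$ model [GC]. To my knowledge, [F10] contains the only previous proof of its Theorems 4.2 and 5.3. It refers to [F06] for several of its main estimates.

The present proof differs from it in three places.

* **One estimate replaces the regularity theory.** In [F10] the equation is solved in a time-weighted Sobolev space and then bootstrapped along a sequence of exponents (Lemma 3.4, Theorem 3.8). A second bootstrap treats the Fokker–Planck equation (Proposition 4.7), and a separate argument gives the mollification error (Lemma 4.10). Here Lemma 1 does all of this. We never differentiate the equation, and we use a single auxiliary norm.
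* **The process is built directly.** In [F10] it is a limit of mollified processes, which are studied using the theory of stochastic flows, Gaussian density bounds and a backward Cauchy problem. Here it solves an ODE for each Brownian path, also when $\varepsilon=0$. Liouville's theorem gives the density bound, and the chain rule gives $\operatorname{div}\tilde\rho=0$.
* **The stretching matrices are compared by one application of Morrey's inequality.** This removes the case distinction between $p<2$ and $p\ge2$. It also repairs a step. The proof of [F10, Proposition 4.11] uses a Lipschitz bound for $\nabla u^\varepsilon$, whereas the theorem quoted there gives only Hölder continuity. Section 6 obtains the full rate $\varepsilon$ without that bound.

The individual devices are classical. They are Kato's fixed point [K], the iteration behind the singular Gronwall lemma [H], the stochastic Cauchy formula [EP, CI], and Sznitman's coupling [Sz]. Deriving regularity from translation invariance goes back to Nirenberg's difference quotients; compare also [An]. Integrating an oscillation bound against the density of the flow is in the spirit of [CD]. The use of $w^\varepsilon$ as an intermediate object and the Itô computation in Lemma 3 follow [F10]. The better logarithmic exponent comes only from the scaling of $K_\varepsilon$.

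## 3. Notation and textbook facts

Put $\beta=\frac3{2p}$ and $\frac1q=\frac1p-\frac13$, so that $q>3$. Fix $r\in(3,q)$ and put
$$\gamma=\tfrac12+\tfrac32\big(\tfrac1p-\tfrac1r\big),\qquad\text{so that}\quad\tfrac12<\beta<\gamma<1.$$
The conjugate exponents satisfy $q',r'<\frac32<p$ and $\frac32<p'<r$. Define
$$\|v\|_*=\|v\|_p+\|v\|_r,\qquad \|v\|_{\mathcal Y}=\sup_{0<t\le T}t^\gamma\|v(t)\|_* ,$$
and let $\mathcal Y$ be the space on which the last norm is finite. Constants never depend on $t$, $\varepsilon$ or $n$.

Besides basic stochastic calculus and Gronwall's lemma, we use only the following facts. See [St] and [Ev] for the first four.

**(H) Heat kernel.** For $k=0,1$ and $1\le a\le b\le\infty$,
$$\|\nabla^kS_tv\|_b\le Ct^{-\frac k2-\frac32(\frac1a-\frac1b)}\|v\|_a.$$
In particular $\|S_tv\|_*+\|\nabla S_tv\|_*\le Ct^{-\gamma}\|v\|_p$ for $t\le T$. Hence
$$\|f\|_{\mathcal Y}+\|\nabla f\|_{\mathcal Y}\le CA.\tag{3}$$

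**(K) Biot–Savart.** The operator $\mathbf K$ commutes with translations and derivatives, and $\operatorname{div}\mathbf Kv=0$. For $v\in L^p$,
$$\|\mathbf Kv\|_q\le C\|v\|_p,\qquad\|\nabla\mathbf Kv\|_a\le C\|v\|_a\quad(a=p,r),\qquad\|\mathbf Kv\|_\infty\le C\|v\|_*.$$
These are the Hardy–Littlewood–Sobolev, Calderón–Zygmund and Hölder inequalities. For the last, note that $K\in L^{r'}(|x|\le1)$ and $K\in L^{p'}(|x|>1)$.

**(D) Difference quotients.** Let $1<a<\infty$ and $v\in L^a$. Then $\sup_{z\ne0}\|v(\cdot+z)-v\|_a/|z|$ is finite if and only if $v\in W^{1,a}$, and it is then comparable to $\|\nabla v\|_a$. Averaging against $\varphi$ gives $\|\varphi_\varepsilon*v-v\|_a\le C\varepsilon\|\nabla v\|_a$.

**(M) Morrey.** Each $F\in W^{1,r}$ has a continuous version, and
$$\sup_{|y-x|\le\eta}|F(y)-F(x)|^r\le C\eta^{r-3}\int_{|z-x|\le2\eta}|\nabla F(z)|^r\,dz.$$

**(O) ODE flows.** Let $b$ be measurable and $C^1$ in space, with $\int_0^T(\|b\|_\infty+\|\nabla b\|_\infty)\,dt<\infty$. Then $\dot y=b(t,y)$ is uniquely solved by Picard iteration. Its flow consists of $C^1$ diffeomorphisms whose Jacobian matrices solve the linearized equation. If $\operatorname{div}b=0$, they preserve volume.

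## 4. The stability estimate

We need two product bounds:
$$\|\nabla S_t(\mathbf Kv\otimes w)\|_a\le Ct^{-\beta}\|v\|_p\|w\|_a\qquad(a=p,r),\tag{4}$$
$$\|\nabla S_t(\mathbf Kv\otimes w)\|_*\le Ct^{-\gamma}\|v\|_*\|w\|_p.\tag{5}$$
For (4), use $\mathbf Kv\in L^q$, Hölder's inequality and (H), noting that $\frac1q+\frac1a<1$ and $\frac12+\frac3{2q}=\beta$. This constant does not depend on $T$. For (5), use $\mathbf Kv\in L^\infty$ and (H).

**Proof of Theorem A(2).** By (4),
$$\|Q_\varepsilon(v,w)\|_{\mathcal X^p}\le c_0T^{1-\beta}\|v\|_{\mathcal X^p}\|w\|_{\mathcal X^p},\qquad c_0=c_0(p,\nu,\|\varphi\|_1).$$
Also $\|f\|_{\mathcal X^p}\le A$. Take $\Gamma_0=1/(4c_0)$. Under (1), the map $v\mapsto f+Q_\varepsilon(v,v)$ is a contraction of the ball of radius $2A$ in $\mathcal X^p$. The existence of the process will follow from part 1. ∎

**Lemma 1.** *Let $L$ be a linear operator on the functions $\zeta$ with $\sup_tt^\gamma\|\zeta(t)\|_p<\infty$. Suppose that for both norms $N=\|\cdot\|_p$ and $N=\|\cdot\|_*$,*
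$$N(L\zeta(t))\le\kappa\int_0^t(t-s)^{-\gamma}N(\zeta(s))\,ds.\tag{6}$$
*If $\zeta\in\mathcal X^p$ and $\zeta=e+L\zeta$ with $e\in\mathcal Y$, then $\|\zeta\|_{\mathcal Y}\le C(\kappa,\gamma,T)\|e\|_{\mathcal Y}$.*

*Proof.* Put $\theta=1-\gamma$. Suppose $N(v(t))\le t^{-\gamma}$ for all $t$. Induction and the Beta integral give
$$N(L^kv(t))\le\frac{\kappa^k\,\Gamma(\theta)^{k+1}}{\Gamma((k+1)\theta)}\,t^{k\theta-\gamma}\le c_k\,t^{-\gamma},\qquad\text{where }\sum_kc_k<\infty .$$
Write $\zeta=\sum_{j<k}L^je+L^k\zeta$. The bound with $N=\|\cdot\|_p$ shows that $L^k\zeta(t)\to0$ in $L^p$ for each $t>0$. The bound with $N=\|\cdot\|_*$ shows that $\sum_jL^je$ converges in $\mathcal Y$, with norm at most $\|e\|_{\mathcal Y}\sum_jc_j$. ∎

Let $v,\bar v\in\mathcal X^p$ have norms at most $M$. By (4) and (5), the operator
$$L\zeta=Q_\varepsilon(v,\zeta)+Q_\varepsilon(\zeta,\bar v)$$
satisfies (6) with $\kappa=CM$. Moreover $L(v-\bar v)=Q_\varepsilon(v,v)-Q_\varepsilon(\bar v,\bar v)$. Writing $D_\varepsilon v=v-Q_\varepsilon(v,v)$, we obtain from Lemma 1 the stability estimate
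$$\boxed{\ \|v-\bar v\|_{\mathcal Y}\le C_M\,\|D_\varepsilon v-D_\varepsilon\bar v\|_{\mathcal Y}\qquad(\varepsilon\ge0).\ }\tag{7}$$
From now on, constants may depend on a bound $M$ for the $\mathcal X^p$ norms of the solutions involved. Under (1), $M=2A$.

**Proposition 2.** *Let $\varepsilon\ge0$. Equation* (V$_\varepsilon$) *has at most one solution in $\mathcal X^p$. If it has one, then*
$$\|u^\varepsilon(t)\|_\infty+\|\nabla u^\varepsilon(t)\|_\infty+\|\nabla u^\varepsilon(t)\|_{W^{1,r}}\le Ct^{-\gamma}.\tag{8}$$
*If* (V$_0$) *also has one, then*
$$\|(u^\varepsilon-u^0)(t)\|_\infty+\|\nabla(u^\varepsilon-u^0)(t)\|_r\le C\varepsilon\,t^{-\gamma}.\tag{9}$$

*Proof.* Apply (7) with $v=w^\varepsilon$, so that $D_\varepsilon v=f$, and with four choices of $\bar v$.

* If $\bar v$ is another solution, we get $\bar v=w^\varepsilon$.
* If $\bar v=0$, then (3) gives $\|w^\varepsilon\|_{\mathcal Y}\le C$.
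* If $\bar v=w^\varepsilon(\cdot+z)$ is a spatial translate, then $D_\varepsilon\bar v=f(\cdot+z)$. By (3) and (D), $\|w^\varepsilon(\cdot+z)-w^\varepsilon\|_{\mathcal Y}\le C|z|$. By (D) again, $\|\nabla w^\varepsilon\|_{\mathcal Y}\le C$.
* If $\bar v=w$, then $D_\varepsilon\bar v=f+Q(w-\varphi_\varepsilon*w,\,w)$. The previous case, applied to $w$, and (D) give $\|w-\varphi_\varepsilon*w\|_{\mathcal Y}\le C\varepsilon$. By (5),
$$\|Q(w-\varphi_\varepsilon*w,w)(t)\|_*\le C\varepsilon\int_0^t(t-s)^{-\gamma}s^{-\gamma}ds\le C\varepsilon t^{-\gamma}.$$
Hence $\|w^\varepsilon-w\|_{\mathcal Y}\le C\varepsilon$, and so $\|\varphi_\varepsilon*w^\varepsilon-w\|_{\mathcal Y}\le C\varepsilon$.

To conclude, apply (K) to $\varphi_\varepsilon*w^\varepsilon$, to its first derivatives, and to $\varphi_\varepsilon*w^\varepsilon-w$. ∎

## 5. The nonlinear process

The next lemma serves for both existence and uniqueness.

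**Lemma 3.** *Let $v\in\mathcal X^p$ and $u=\mathbf Kv$. Every admissible solution of* (L$_u$) *with $\rho\in\mathcal X^p$ satisfies $\tilde\rho=f+Q(v,\tilde\rho)$.*

*Proof.* Fix $t$ and $\psi\in C_c^\infty$. Put $\psi_s=S_{t-s}\psi$, so that $(\partial_s+\nu\Delta)\psi_s=0$.

First let $\psi$ be scalar. Apply Itô's formula to $\psi_s(X_s)$ between $\tau$ and $t$, on the event $\{\tau\le t\}\in\mathcal F_0$. The drift term is integrable, since $u\in\mathcal X^q$ and $\hat\rho\in\mathcal X^1\cap\mathcal X^p\subset\mathcal X^{q'}$. Taking expectations gives
$$\hat\rho_t=\hat f(t)-\int_0^t\operatorname{div}S_{t-s}(\hat\rho\,\mathbf Kv)(s)\,ds,$$
where $\hat f\in\mathcal Y$ is defined like $f$ from $|w_0|/\bar h$ and $|g|/\bar h$.

By (4), the integral is a linear operator in $\hat\rho$ satisfying (6). Lemma 1 gives $\hat\rho\in\mathcal Y$. Since $1<p'<r$, we get $\|\hat\rho_s\|_{p'}\le1+\|\hat\rho_s\|_r\le Cs^{-\gamma}$. As $\nabla u\in\mathcal X^p$, it follows that
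$$\int_0^T\!\!\int|\nabla u|\,\hat\rho\,dx\,ds<\infty .$$

Now let $\psi$ be vector valued. By the last bound and the boundedness of $\Phi$, we may take expectations in Itô's formula for $\psi_s(X_s)\cdot\Phi_sH$. This gives
$$\langle\tilde\rho_t,\psi\rangle=\langle f(t),\psi\rangle+\int_0^t\!\!\int\big[\tilde\rho\cdot(u\cdot\nabla)\psi_s+\psi_s\cdot(\tilde\rho\cdot\nabla)u\big]\,dx\,ds.$$
For a.e. $s$, the field $\tilde\rho_s\in L^{p'}$ is divergence free and $u\cdot\psi_s\in W^{1,p}$. By density of $C_c^\infty$ in $W^{1,p}$, we have $\int\tilde\rho\cdot\nabla(u\cdot\psi_s)\,dx=0$. Subtracting this integrand turns the bracket into
$$\tilde\rho\cdot(u\cdot\nabla)\psi_s-u\cdot(\tilde\rho\cdot\nabla)\psi_s=(u\times\tilde\rho)\cdot\operatorname{curl}\psi_s.$$
So the double integral equals $\langle Q(v,\tilde\rho)(t),\psi\rangle$. ∎

**Proposition 4.** *Let $\varepsilon\ge0$ and let $w^\varepsilon\in\mathcal X^p$ solve* (V$_\varepsilon$). *Then* (L$_{u^\varepsilon}$) *has a unique solution, which is a fixed nonanticipating measurable function of the input. It is admissible, and*
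$$|\Phi^\varepsilon_t|\le C,\qquad\|\rho^\varepsilon_t\|_p\le A/\bar h,\qquad\tilde\rho^\varepsilon=w^\varepsilon .$$

*Proof.* Fix a Brownian path and consider
$$\xi_{s,t}(x)=x+\sqrt{2\nu}\,(B_t-B_s)+\int_s^tu^\varepsilon(\sigma,\xi_{s,\sigma}(x))\,d\sigma\qquad(s\le t),$$
with $\xi_{s,t}=\mathrm{id}$ for $s>t$. After subtracting the Brownian increment, this is an ODE with a divergence-free field. By (8) and (M), fact (O) applies to it.

Thus each $\xi_{s,t}$ is a volume-preserving $C^1$ diffeomorphism, and the unique solution of (L$_{u^\varepsilon}$) is
$$X^\varepsilon_t=\xi_{\tau,t}(X_0),\qquad\Phi^\varepsilon_t=\nabla\xi_{\tau,t}(X_0).$$
Picard iteration shows that it is measurable and nonanticipating. Gronwall's lemma and (8) give $|\Phi_t^\varepsilon|\le C$.

The flow is independent of $(\tau,X_0)$. Hölder's inequality and volume preservation give
$$\mathbb E|\psi(X^\varepsilon_t)|=\mathbb E\int|\psi(\xi_{s,t}(x))|\,P_0(ds,dx)\le\frac A{\bar h}\,\|\psi\|_{p'},\tag{10}$$
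which is the density bound. For $\phi\in C_c^\infty$, the chain rule gives
$$\langle\tilde\rho^\varepsilon_t,\nabla\phi\rangle=\mathbb E\Big[\int w_0\cdot\nabla(\phi\circ\xi_{0,t})\,dx+\int_0^t\!\!\int g(s)\cdot\nabla(\phi\circ\xi_{s,t})\,dx\,ds\Big].$$
This vanishes, because $\phi\circ\xi_{s,t}\in C^1_c$ and the data are divergence free. So the solution is admissible.

By Lemma 3 with $v=\varphi_\varepsilon*w^\varepsilon$, the difference $\zeta=\tilde\rho^\varepsilon-w^\varepsilon\in\mathcal X^p$ satisfies $\zeta=Q_\varepsilon(w^\varepsilon,\zeta)$. By (4) and Lemma 1, $\zeta=0$. ∎

**Proof of Theorem A(1).** If $w\in\mathcal X^p$ solves (V$_0$), Proposition 4 with $\varepsilon=0$ provides a strong nonlinear process with $\tilde\rho=w$.

Conversely, take any nonlinear process, with $\rho\in\mathcal X^{p_1}$. By interpolation with $L^1$ we may assume $p_1\le p$, and the data then satisfy our hypotheses with $p_1$ in place of $p$. Use Lemma 3 and Proposition 4 with this exponent. They show that $\tilde\rho$ solves (V$_0$), and that the process is given by the corresponding volume-preserving flow.

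Estimate (10) uses nothing else about the flow, so it holds with the original $p$. Hence $\tilde\rho\in\mathcal X^1\cap\mathcal X^p$, and by Proposition 2 it is the unique solution $w$. The process is therefore a fixed measurable function of its input. This gives both pathwise uniqueness and uniqueness in law.

The equivalence with the martingale problem is the usual one. The law of a nonlinear process solves it, by Itô's formula. Conversely, under a solution, localizing the test functions $x_i$ and $x_ix_j$ shows that
$$W_t=X_t-X_0-\int_0^t1_{s\ge\tau}\,u(s,X_s)\,ds$$
is a continuous local martingale with bracket $2\nu(t-\tau)^+I$. Adjoin an independent Brownian motion $B'$. By Lévy's theorem, $B_t=W_t/\sqrt{2\nu}+B'_{t\wedge\tau}$ is a Brownian motion, and (L$_u$) holds with it. ∎

## 6. Proof of Theorem B

Proposition 4 with $M=2A$ shows that $R_0<\infty$.

**Step 1: removing the mollifier.** Drive $(X^\varepsilon,\Phi^\varepsilon)$ and the nonlinear process $(X,\Phi)$ by the same input. By (8) and (9),
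$$|X^\varepsilon_t-X_t|\le C\int_0^ts^{-\gamma}\big(\varepsilon+|X^\varepsilon_s-X_s|\big)\,ds.$$
Gronwall's lemma gives the *deterministic* bound $\sup_t|X^\varepsilon_t-X_t|\le\eta$, with $\eta=C\varepsilon$.

It follows that $|\nabla u^\varepsilon(s,X^\varepsilon_s)-\nabla u^0(s,X_s)|\le J_s(X^\varepsilon_s)$, where
$$J_s(x)=|\nabla(u^\varepsilon-u^0)(s,x)|+\sup_{|y-x|\le\eta}|\nabla u^0(s,y)-\nabla u^0(s,x)|.$$
Integrating (M) in $x$ shows that the last term has $L^r$ norm at most $C\eta\|\nabla^2u^0(s)\|_r$. So (8) and (9) give $\|J_s\|_r\le C\varepsilon s^{-\gamma}$.

Since $\Phi^\varepsilon$ is bounded,
$$|\Phi^\varepsilon_t-\Phi_t|\le C\int_0^tJ_s(X^\varepsilon_s)\,ds+C\int_0^ts^{-\gamma}|\Phi^\varepsilon_s-\Phi_s|\,ds.$$
Also $\|\rho^\varepsilon_s\|_{r'}\le1+A/\bar h$, because $1<r'<p$. Gronwall's lemma and Hölder's inequality now give
$$\mathbb E\sup_t\big(|X^\varepsilon_t-X_t|+|\Phi^\varepsilon_t-\Phi_t|\big)\le\eta+C\int_0^T\|J_s\|_r\,\|\rho^\varepsilon_s\|_{r'}\,ds\le C\varepsilon.\tag{11}$$

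**Step 2: Sznitman's coupling.** Use the variable $Z=(X/\varepsilon,\Phi)$, with norm $|X|/\varepsilon+|\Phi|$. Since $K_\varepsilon=\varepsilon^{-2}K_1(\cdot/\varepsilon)$, where $K_1=K*\varphi$, the drift of $Z^{i,n}$ is $\frac1n\sum_{j\ne i}b^{ij}_s(Z^{i,n}_s,Z^{j,n}_s)$. Here
$$b^{ij}_s\big((y,\Psi),(y',\Psi')\big)=\varepsilon^{-3}\,1_{s\ge\tau^i\vee\tau^j}\,\big(k,\ (\nabla_yk)\,\chi_R(\Psi)\big),\qquad k=K_1(y-y')\times\chi_R(\Psi')H^j .$$
These functions are bounded by $\Lambda=C\varepsilon^{-3}$ and are $\Lambda$-Lipschitz in each argument. In particular, the particle system has a unique solution, path by path.

Let $\bar Z^i$ be the copy of $(X^\varepsilon/\varepsilon,\Phi^\varepsilon)$ driven by the $i$-th input. Since $R\ge R_0$, the cutoff does not act on $\Phi^\varepsilon$. Since $\tilde\rho^\varepsilon=w^\varepsilon$,
$$u^\varepsilon(s,x)=\mathbb E\big[1_{s\ge\tau}\,K_\varepsilon(x-X^\varepsilon_s)\times\chi_R(\Phi^\varepsilon_s)H\big].$$
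So for each $j\ne i$, the drift $\bar b^i_s$ of $\bar Z^i$ is the conditional mean of $b^{ij}_s(\bar Z^i_s,\bar Z^j_s)$ given the $i$-th input. These $n-1$ variables are conditionally independent. Computing the variance gives
$$\mathbb E\Big|\frac1n\sum_{j\ne i}b^{ij}_s(\bar Z^i_s,\bar Z^j_s)-\bar b^i_s\Big|\le\frac\Lambda{\sqrt n}+\frac\Lambda n\le\frac{2\Lambda}{\sqrt n}.$$

The noise and the initial value cancel in $Z^{i,n}-\bar Z^i$. Hence $m(t)=\max_i\mathbb E\sup_{s\le t}|Z^{i,n}_s-\bar Z^i_s|$ is finite, and
$$m(t)\le2\Lambda\int_0^t\big(m(s)+n^{-1/2}\big)\,ds,\qquad\text{so}\qquad m(T)\le n^{-1/2}e^{2\Lambda T}.\tag{12}$$

By (11) and (12), the left side of (2) is at most $C\varepsilon+\max(1,\varepsilon)\,n^{-1/2}\exp(C\varepsilon^{-3})$. For $\varepsilon\le1$ this is (2). For $\varepsilon>1$ the second term is at most $C\varepsilon$. ∎

## 7. Two complements

Neither is needed for Theorems A and B.

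**The smallness condition can be dropped.** In particular, the value of $\Gamma_0$ plays no role. Suppose only that (V$_0$) has a solution $w\in\mathcal X^p$ on $[0,T]$, of norm $M$.

Give $\mathcal X^p$ the norm $\sup_te^{-\lambda t}\|v(t)\|_p$, and consider the ball with centre $w$ and radius $e^{-\lambda T}$. Its elements satisfy $\|v\|_{\mathcal X^p}\le M+1$. By (4), the map $v\mapsto f+Q_\varepsilon(v,v)$ has Lipschitz constant at most $C\lambda^{\beta-1}$ on this ball. Fix $\lambda$ so that this is at most $\frac12$.

The map moves the centre by $Q(\varphi_\varepsilon*w-w,w)$. By (4) and the proof of Proposition 2, this has norm at most
$$C\sup_{t\le T}\int_0^t(t-s)^{-\beta}\min(1,\varepsilon s^{-\gamma})\,ds\le C\varepsilon^{1-\beta},$$
where we used $\min(1,x)\le x^{1-\beta}$. So there is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, the map is a contraction of the ball. Thus $w^\varepsilon$ exists and has norm at most $M+1$.

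Section 6 used (1) only through such a bound. Hence (2) holds for $\varepsilon\le\varepsilon_0$, with $R_0$ taken over these $\varepsilon$ and with $C$ depending also on $M$. For $\varepsilon>\varepsilon_0$ it is trivial, because the time integrals of all the drifts are bounded by a constant.

**Vorticity and velocity** (compare [F10, Corollaries 5.5 and 5.8]). In the setting of Theorem B, let $\varepsilon\le1$ and
$$\mu^n_t=\frac1n\sum_i1_{t\ge\tau^i}\,\chi_R(\Phi^{i,n}_t)H^i\,\delta_{X^{i,n}_t}.$$
Then, for $\psi$ bounded by 1 and 1-Lipschitz, and for every $x$,
$$\mathbb E\big|\langle\mu^n_t-w(t),\psi\rangle\big|\le C\varepsilon+Cn^{-1/2}e^{C\varepsilon^{-3}},$$
$$\mathbb E\Big|\int K_\varepsilon(x-y)\times\mu^n_t(dy)-\mathbf Kw(t,x)\Big|\le C\varepsilon t^{-\gamma}+Cn^{-1/2}e^{C\varepsilon^{-3}}.$$
For the first bound, replace the particles by $(X^i,\Phi^i)$ using (2). What remains is an average of bounded independent variables with mean $\langle w(t),\psi\rangle$.

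For the second, replace the particles by the $\bar Z^i$, at a cost $C\varepsilon^{-2}m(T)$. The resulting average has mean $u^\varepsilon(t,x)$ and standard deviation at most $C\varepsilon^{-2}n^{-1/2}$. Now use (9) and (12), and absorb $\varepsilon^{-2}$ into the exponential. Every $\gamma\in(\frac3{2p},1)$ is allowed, by the choice of $r$.
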